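\documentclass[leqno,12pt]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{mainlemma}[subsection]{Main Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\sH}{\mathsf H}
\newcommand{\bp}{\mathbf p}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
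\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sHom}{\mathcal H om}
\newcommand{\sExt}{\mathcal E xt}

\begin{document}

\title[Quiver varieties and Grassmannians of lattices]
{Quiver varieties and Grassmannians of lattices of types A, D and E}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Mirkovi\'c and Vybornov on quiver varieties and Beilinson--Drinfeld Grassmannians from type A to all simply laced Dynkin diagrams. The quiver varieties of type D are the transverse slices to the orbits of $GL(m,\C((z^2)))$ on the affine Grassmannian of $GL(m)$, and their deformations lie in Beilinson--Drinfeld Grassmannians. Those of type E are transverse slices in projective moduli spaces of sheaves on del Pezzo surfaces. The result covers all dimension vectors, the resolutions and all deformation parameters. The three types use lattices over orders of dimensions $0$, $1$ and $2$, and these dimensions are minimal for orders of the kind we consider.
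\end{abstract}

\maketitle

\section{Introduction}

Mirkovi\'c and Vybornov \cite{MV} identified Nakajima's quiver varieties of type A with slices to conjugacy classes of matrices, and embedded them into Beilinson--Drinfeld Grassmannians. We prove a version of their theorem for every simply laced Dynkin diagram. It compactifies all quiver varieties of finite type inside spaces of lattices. It also shows that the affine Grassmannian of $GL(m)$ has a second stratification, whose singularities are exactly the quiver varieties of type D.

The type A theorem builds on the work of Maffei \cite{M}. It was sharpened in \cite{MVK} and quantized in \cite{WWY}. Outside type A, Henderson and Licata \cite{HL} found quiver varieties of type D as components of fixed loci in quiver varieties of type A. Closest to our type D result is the work of Henderson \cite{H}. He identified the open strata of certain undeformed quiver varieties of type D with fixed components of the involution $g(z)\mapsto g(-z)^{-1}$ on the strata of the big cell of the affine Grassmannian. Related fixed loci and twisted loop spaces are studied in \cite{LWW,CY}. Ishii \cite{I} studied the stratification of the deformation spaces of reflexive modules over Kleinian singularities. What we add is a realization of all quiver varieties of finite type, with their resolutions and deformations, as slices in projective or ind-projective spaces of lattices.

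Our main tool is the monad of Kronheimer and Nakajima \cite{KN}, written over a more general algebra. The relation between strata of quiver varieties and stable categories appears in \cite{KS}, and resolutions of orbit closures by modules over a larger algebra appear in \cite{CBS}.

\subsection{The setup}\label{setup}
The ground field is $\C$. We state here the undeformed case of type $D_n$, $n\geq4$. The vertices are $1,\dots,n-2,+,-$, with simple roots $\epsilon_i-\epsilon_{i+1}$ and $\epsilon_{n-1}\pm\epsilon_n$ and Cartan matrix $C$. A framing vector $d$ is viewed as a dominant weight, and we put
$$r(d)=2(d_1+\dots+d_{n-2})+d_++d_-.$$
Let $\fM^0(v,d)$ be the smooth quiver variety with deformation parameter $c=0$, and let $\fM^0_1(v,d)$ be its image in the affine quiver variety.

Let $\Gr$ be the affine Grassmannian of $\C[[z]]$-lattices in $\C((z))^m$, and let $s$ be the involution $f(z)\mapsto f(-z)$ of $\C((z))^m$. Define
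\begin{align*}
\Gr^{(n)}&=\{L\in\Gr\mid s(z^{n-1}L)\subset L\},\\
\wt\Gr{}^{(n)}&=\{L_0\supset L_1\supset\dots\supset L_{n-1}\mid zL_{i-1}\subset L_i,\ sL_{n-1}=L_{n-1}\}.
\end{align*}
The closed ind-subschemes $\Gr^{(n)}$ exhaust $\Gr$ and are stable under $GL(m,\C((z^2)))$. The \emph{weight} of a chain is
\begin{equation}\label{weight}
\sum_{i=1}^{n-1}\Big(\frac m2-\dim L_{i-1}/L_i\Big)\epsilon_i+\frac12\operatorname{tr}\big(s\,|\,L_{n-1}/zL_{n-1}\big)\,\epsilon_n .
\end{equation}
Let $\pi_\nu$ be the map $L_\bullet\mapsto L_0$ from the space of chains of weight $\nu$ to $\Gr^{(n)}$.

\begin{theorem}\label{introthm}
\begin{enumerate}
\item The orbits $\OO_d$ of $GL(m,\C((z^2)))$ on $\Gr^{(n)}$ are indexed by the dominant weights $d$ of $D_n$ with $m-r(d)\in2\mathbb Z_{\geq0}$. We have $\OO_d\subset\overline\OO_\mu$ if and only if $d\geq\mu$.
\item Fix $d$. For all sufficiently large $m\equiv r(d)\pmod 2$ there is a locally closed subscheme $\Sigma\subset\Gr^{(n)}$, a transverse slice to $\OO_d$, with the following property. Suppose that $\fM^0(v,d)$ is nonempty, put $\nu=d-Cv$, and let $\mu$ be the dominant weight conjugate to $\nu$. Then there is a commutative diagram of varieties
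$$
\begin{CD}
\fM^0(v,d)@>{\simeq}>>\pi_\nu^{-1}(\Sigma)\\
@VVV @VV{\pi_\nu}V\\
\fM^0_1(v,d)@>{\simeq}>>\Sigma\cap\overline\OO_\mu .
\end{CD}
$$
\end{enumerate}
\end{theorem}

In formal neighborhoods the same description holds for every $m$, by Theorem \ref{main}(3). For example, take $m=2$, $\mu=0$ and $d$ the highest root. Then the Kleinian singularity $D_n$ appears in the affine Grassmannian of $GL(2)$, for every $n$.

\subsection{The deformation, and type E}
For general $c$ the involution $s$ deforms to the operator
\begin{equation}\label{sop}
(sf)(z)=f(-z)-b_n\frac{f(z)-f(-z)}{z},
\end{equation}
and the conditions $zL_{i-1}\subset L_i$ become $(z-b_i)L_{i-1}\subset L_i$. The numbers $b_1,\dots,b_n$ account for all $n$ deformation parameters. In type E the lattices live on a del Pezzo surface with a singularity of type $E_n$. Theorem \ref{main} treats all three types together.

Two points are weaker than in type A. For the deformed varieties of type D, our immersion uses auxiliary moving points on the curve. Also, the decomposition of the Grassmannian into quiver varieties in \cite{MV} is replaced by a local statement.

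\subsection{}
Section \ref{secquiver} collects what we need about quiver varieties. Orders and slices are introduced in Section \ref{secorders}, and the Grassmannians in Section \ref{secgrass}. The results are stated in Section \ref{secmain} and proved in Sections \ref{seclemma} and \ref{secproof}. In Section \ref{secapp} we deduce Theorem \ref{introthm}.

\section{Quiver varieties of finite type}\label{secquiver}

\subsection{Definitions}
Let $\Delta$ be a simply laced Dynkin diagram with vertex set $I$ and Cartan matrix $C$. Let $\Delta^+$ be a connected graph without loops obtained by adding one vertex $0$ to $\Delta$. Let $H$ be the set of oriented edges of $\Delta^+$. An edge $h$ goes from $h'$ to $h''$, and $\bar h$ is its reverse. Fix signs $\varepsilon(h)=-\varepsilon(\bar h)$.

Put $\fh=\C^I$ and $B=\C[\fh]=\C[c_i\mid i\in I]$. For a $B$-module $N$ we write $\bar N=N/(c)N$.

Let $V$ and $D$ be $I$-graded spaces of dimensions $v$ and $d$, and put $V_0=0$. Let $Y(v,d)$ be the scheme of tuples $(c,x,p,q)$, where $c\in\fh$, $x_h:V_{h'}\to V_{h''}$, $p_i:D_i\to V_i$, $q_i:V_i\to D_i$, and
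\begin{equation}\label{moment}
\sum_{h''=i}\varepsilon(h)x_hx_{\bar h}+p_iq_i=c_i\qquad(i\in I).
\end{equation}
We grade $\C[Y(v,d)]$ by giving degree $1$ to the entries of $x,p,q$ and degree $2$ to the $c_i$. The group $G(V)=\prod GL(V_i)$ acts on $Y(v,d)$.

Let $\Pi$ be the preprojective algebra of $\Delta$. It is finite dimensional. We write $\Pi\otimes D$ for $\bigoplus_i\Pi e_i\otimes D_i$, and $\Hom_I$ for maps that preserve the $I$-grading.

\subsection{Invariant polynomials}\label{invariants}
The algebra $\C[Y(v,d)]^{G(V)}$ is generated by the $c_i$ and the entries of the operators $qx_\gamma p$, where $\gamma$ runs over the paths in $\Delta$. Indeed, by \cite[Theorem 1.3]{L} it is generated by these functions and the traces of cycles. The traces are redundant by \eqref{moment}, because $\Pi/[\Pi,\Pi]$ vanishes in positive degrees \cite{MOV}.

\subsection{Nakajima's varieties}\label{nakajima}
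A point of $Y(v,d)$ is \emph{stable} if $p(D)$ generates $V$ under the maps $x_h$. Let $Y^s(v,d)$ be the stable locus, and put
$$\fM(v,d)=Y^s(v,d)/G(V),\qquad\fM_0(v,d)=Y(v,d)/\!/G(V).$$
The scheme $\fM(v,d)$ is smooth over $\fh$, and the natural map $\bp:\fM(v,d)\to\fM_0(v,d)$ is projective \cite[\S3]{N}. Its image is $\fM_1(v,d)$. A superscript $0$ denotes the fiber over $c=0$.

Let $\fL(v,d)\subset\fM(v,d)$ be the subscheme $c=0$, $q=0$. It represents the $v$-dimensional quotients of the $\Pi$-module $\Pi\otimes D$; compare \cite{L}. A stable point at which all $qx_\gamma p$ vanish has $q=0$. Hence, under the $\Gm$-action given by the grading, every point of $\fM(v,d)$ has a limit in $\fL(v,d)$.

Let $W_d$ be the simple module of highest weight $d$, and put $\nu=d-Cv$. We use the following results of \cite[\S10]{N}. The variety $\fL(v,d)$ is nonempty if and only if $\nu$ is a weight of $W_d$. In that case it has dimension $((d,d)-(\nu,\nu))/2$, and its top homology is the weight space $W_d(\nu)$. If moreover $\nu$ is dominant, then some fiber of $\bp$ over $c=0$ is a single point.

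\section{Orders and conjugacy classes of matrices}\label{secorders}

A graded commutative ring $R$ is \emph{connected} if $R=\C\oplus R_+$, with $R_+$ in positive degrees. Graded modules over such rings are assumed to be bounded below.

\begin{lemma}\label{split}
Let $N^0\xrightarrow{f}N^1\xrightarrow{g}N^2$ be a complex of graded free modules over a connected ring $R$. There is a decomposition $N^1=N'\oplus U\oplus N''$ into graded free modules such that $U/R_+U$ is the cohomology of the complex modulo $R_+$, and
$$N'\subset\im f\subset\ker g\subset N'\oplus U$$
after every base change. If $U=0$, then $\coker g$ is free.
\end{lemma}

\begin{proof}
Lift a homogeneous basis of the image of $f$ modulo $R_+$ to elements of $\im f$, and let $N'$ be their span. Lift a homogeneous basis of a complement to the kernel of $g$ modulo $R_+$, and let $N''$ be its span. By Nakayama's lemma these are free summands, and $g|_{N''}$ has a left inverse $\varrho$. Then $N^1=\ker(\varrho g)\oplus N''$. Take for $U$ a complement to $N'$ in $\ker(\varrho g)$.
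\end{proof}

\subsection{Definition of orders}\label{deforder}
Let $Z=B[t_1,\dots,t_\delta]$, with the $t_j$ of positive degrees. A \emph{$\Delta$-order of dimension $\delta$} is a nonnegatively graded $Z$-algebra $A$, free of finite rank over $Z$, with the following structure. Its degree zero part has a basis of orthogonal idempotents $e_i$, $i\in I\cup\{0\}$. Elements $a_h\in e_{h''}Ae_{h'}$ of degree $1$ are given, and for every $i\in I$
\begin{equation}\label{relation}
\sum_{h''=i}\varepsilon(h)a_ha_{\bar h}=c_ie_i .
\end{equation}
Finally, for every $i\in I$ the two complexes
\begin{gather}
0\to\bar Ae_i\to\bigoplus_{h'=i}\bar Ae_{h''}\to\bar Ae_i\to S_i\to0,\label{left}\\
0\to e_i\bar A\to\bigoplus_{h''=i}e_{h'}\bar A\to e_i\bar A\to S'_i\to0\label{right}
\end{gather}
are exact. Here $S_i$ and $S_i'$ are the one-dimensional graded modules at $i$, and the maps are right, respectively left, multiplication by the factors in \eqref{relation}.

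Put
$$e=e_0,\qquad\La=eAe,\qquad M_i=e\bar Ae_i,\qquad M_d=\bigoplus_{i\in I}M_i\otimes D_i.$$
For a noetherian $B$-algebra $R$, a subscript $R$ denotes base change. A \emph{lattice over $R$} is a $\La_R$-module that is finitely generated and projective over $Z_R$.

A hat on a $\bar Z$-module denotes completion at the origin. We call $A$ \emph{complete} if every module over the completion of $\bar\La$ that is free of finite rank over $\C[[t_1,\dots,t_\delta]]$ is isomorphic to some $\widehat M_d\oplus\widehat M_0^{\,a}$. We then say that it has \emph{type} $d$. By part (2) of the next lemma and the Krull--Schmidt theorem, the type is well defined. The type of a lattice over $\bar\La$ is that of its completion.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\bar A/\bar Ae\bar A=\Pi$.
\item For every $B$-algebra $R$, the map $A_R\to\Hom_{\La_R}(eA_R,eA_R)$ is bijective, and $\Hom_{Z_R}(eA_R,eA_R)/A_R$ is free over $R$.
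\item $\Ext^1_{\bar\La}(M_i,M_j)$ is finite dimensional and lies in negative degrees. It vanishes for $j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\Pi'=\bar A/\bar Ae\bar A$. The sequence \eqref{left} gives a presentation of $\bar A_+e_i$. Tensoring it with $\Pi'$ gives exact sequences
$$\Pi'_{k-2}e_i\to\bigoplus_{h'=i}\Pi'_{k-1}e_{h''}\to\Pi'_ke_i\to0\qquad(k\geq1).$$
The same sequences are exact for $\Pi$. So $\Pi\to\Pi'$ is bijective, by induction on $k$.

(2) The dual of \eqref{left} is \eqref{right}. Thus $\Ext^k(S_i,\bar A)=0$ for $k\neq2$, and $\Ext^2(S_i,\bar Ae_j)$ is $\C$ in degree $-2$ if $i=j$ and zero otherwise. The kernel and cokernel of $\bar A\to\Hom_{\bar\La}(e\bar A,e\bar A)$ are killed by $e$, so by (1) they are finite iterated extensions of the $S_i$. Hence the map is split injective. Its target has no nonzero submodule killed by $e$, so it is bijective. Now apply Lemma \ref{split} over $B$ to the complex
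$$0\to A\to\Hom_Z(eA,eA)\to\Hom_Z(\La\otimes_ZeA,eA),$$
whose last map measures the failure of $\La$-linearity.

(3) Apply $\Hom_{\bar\La}(e\bar A,-)$ to an extension of $M_i$ by $M_j$. We get an extension by $\bar Ae_j$ of a submodule of $\bar Ae_i$ containing $J=\bar Ae\bar Ae_i$. Restricting to $J$ and multiplying by $e$ recovers the original extension. So $\Ext^1(M_i,M_j)$ is a graded quotient of
$$\Ext^1_{\bar A}(J,\bar Ae_j)=\Ext^2_{\bar A}(\Pi e_i,\bar Ae_j).$$
The claim follows from the computation in (2).
\end{proof}

\subsection{The order of type $D_n$}\label{orderD}
Let $\Delta^+=D_{n+1}$, with $0$ joined to $1$. Write $B=\C[b_1,\dots,b_n]$, where $c_i=b_i-b_{i+1}$ and $c_\pm=b_{n-1}\pm b_n$. Let
$$\sH=B\langle z,s\rangle/(s^2-1,\ sz+zs+2b_n)=B[z]\oplus sB[z],$$
with $\deg z=2$ and $\deg s=0$. The element $t=z^2$ is central, and we take $Z=B[t]$. For $0\leq i,j\leq n-1$ put $g_{ji}=\prod_{j<l\leq i}(z-b_l)$ and $g_j=g_{j,n-1}$. Let $A\subset\Mat_n(\sH)$ consist of the matrices whose $(i,j)$ entry lies in
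$$B[z]g_{ji}+\sH g_j=B[z]g_{ji}\oplus sB[z]g_j .$$
This is a subalgebra, since $g_{ki}$ divides $g_{ji}g_{kj}$. We grade it by adding $j-i$ to the degree of the $(i,j)$ entry.

The idempotents $e_0,\dots,e_{n-2}$ are diagonal matrix units, and $e_\pm$ is $(1\pm s)/2$ in the last diagonal entry. For an edge $h$ directed towards $0$ take $\varepsilon(h)=1$, with $a_h=1$, or $a_h=e_\pm$ at the fork. For the edge $i-1\to i$ take $a_h=z-b_i$, and for $n-2\to\pm$ take $a_h=e_\pm(z-b_{n-1})$. Then \eqref{relation} holds, because $e_\pm ze_\pm=\mp b_ne_\pm$.

We check \eqref{right} on the $j$-th column of $\bar A$. With $k=n-1-j$, this column is the chain
$$L_i=z^{\max(i-j,0)}\C[z]\oplus sz^k\C[z].$$
For $1\leq i\leq n-2$ the middle cohomology is $(L_{i-1}\cap z^{-1}L_{i+1})/L_i=0$. The cokernel $L_i/(zL_{i-1}+L_{i+1})$ is $\C$ for $i=j$ and zero otherwise. At the vertex $\pm$ the complex is
$$e_\pm z^k\C[z]\hookrightarrow L_{n-2}\xrightarrow{\ e_\pm z\ }e_\pm z^k\C[z].$$
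It is exact in the middle, since $e_\pm z=ze_\mp$ for $b=0$. Its cokernel is $\C$ for $k=0$ and zero otherwise.

Let $*$ be the anti-involution of $\sH$ fixing $z$ and $s$. Sending an $(i,j)$ entry $a$ to the $(j,i)$ entry $g_j^{-1}a^*g_i$ defines an anti-involution of $A$ that exchanges $a_h$ and $a_{\bar h}$. This gives \eqref{left}. So $A$ is a $\Delta$-order of dimension $1$.

The algebra $\La$ is generated by $z$ and $sg_0$. Formula \eqref{sop} makes $B[z]\simeq Z^2$ an $\sH$-module. In a suitable basis
$$s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad z=\begin{pmatrix}-b_n&t-b_n^2\\1&b_n\end{pmatrix}.$$
Hence
\begin{equation}\label{matrix}
\La[1/\varpi]=\Mat_2(Z[1/\varpi]),\qquad\text{where }\varpi=\prod_{l=1}^n(t-b_l^2).
\end{equation}

The order is complete. To see this, let $L$ be a lattice over the completion of $\bar\La$, and put $E=\Hom_{\bar\La}(e\bar A,L)$. By adjunction, any extension of $S_i$ by $E$, $i\in I$, retracts onto $E$. So \eqref{left} and \eqref{right} give $\Tor_1(S_i',E)=\Ext^1(S_i,E)=0$. The remaining simple module has the resolution $0\to e_1\bar A\to e_0\bar A\to S_0'\to0$. The map $e_1E\to e_0E$ is injective, since $E$ has no $t$-torsion. Hence $\Tor_1(S_0',E)=0$ too. So $E$ is projective over the completed algebra, and $L=eE$ is a sum of modules $\widehat M_i$.

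\subsection{The order of type $A_{n-1}$}
Here $\Delta^+=A_n$, $b_1=0$ and $c_i=b_i-b_{i+1}$. For $0\leq i,j\leq n-1$ put $e_iAe_j=B[z]g_{ji}/(g_{jn})$. The computation for the vertices $1,\dots,n-2$ above shows that this is a $\Delta$-order of dimension $0$. We have $\La=B[z]/(g_{0n})$ and $M_j=\C[z]/(z^{n-j})$. The order is complete by the Jordan normal form.

\subsection{The order of type $E_n$}\label{orderE}
Let $\Delta^+$ be the affine diagram and $\Gamma\subset SL(2)$ the corresponding finite group. Let $A$ be the deformed preprojective algebra of $\Delta^+$ over $B$, with $c_0$ chosen so that the parameter is orthogonal to the imaginary root.

By \cite{CBH}, $A$ is free over $B$, $\bar A$ is Morita equivalent to $\C[\C^2]\rtimes\Gamma$, and $\La$ is a commutative deformation of $\C[\C^2]^\Gamma$. In particular \eqref{left} and \eqref{right} come from the Koszul complex of $\C^2$. For each value of $c$, the center maps isomorphically onto $eAe$ \cite[Theorem 3.1]{EG}. The same then holds over $B$, because in each degree of the path filtration the center is the kernel of a map of constant rank.

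After a graded change of variables, $\La=B[t_1,t_2,y]/(f+\sum\sigma_km_k)$. Here $\sigma_k\in B$, and the monomials $m_k$ form a basis of the Jacobian ring of $f$:
$$
\begin{array}{c|l|l}
&f&m_k\\ \hline
E_6&y^2+yt_1^2-t_2^3&t_1^at_2^b,\quad a\leq2,\ b\leq1\\
E_7&y^2-t_2^3-t_2t_1^3&1,\ t_1,\ \dots,\ t_1^4,\ t_2,\ t_1t_2\\
E_8&y^2-t_2^3-t_1^5&t_1^at_2^b,\quad a\leq3,\ b\leq1
\end{array}
$$
As $\bar A$ is Cohen--Macaulay, $A$ is free over $Z=B[t_1,t_2]$. So $A$ is a $\Delta$-order of dimension $2$. It is complete by Herzog's theorem \cite{He}: every indecomposable maximal Cohen--Macaulay module over $\C[[\C^2]]^\Gamma$ is a summand of $\C[[\C^2]]$.

\subsection{Transverse slices}\label{slice}
Let $A$ be any $\Delta$-order. Fix $d$, and put $P=\bigoplus\bar Ae_i\otimes D_i$ and $M=eP=M_d$. Choose homogeneous generators $\lambda_1,\dots,\lambda_l$ of $\La$ over $Z$. They act on $M$ by a tuple of matrices
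$$\xi\in\fw=\fg^{\oplus l},\qquad\fg=\End_{\bar Z}(M).$$
Grade $\fw$ so that $\xi$ has degree zero. The map $\partial:\fg\to\fw$, $g\mapsto[g,\xi]$, has kernel $\End_{\bar A}(P)$ by Lemma \ref{basic}(2). So it is injective in negative degrees. Choose a graded complement $\fc$ to $\partial\fg_{<0}$ in $\fw_{<0}$. It is finite dimensional.

Let $T=T_d\subset\fh\times(\xi+\fc)$ be the closed subscheme of pairs $(c,\eta)$ such that the matrices $\eta$ satisfy the relations of $\La$ at $c$. The ring $\C[T]$ is connected, and we denote the vertex by $0$. There is a tautological graded lattice $\MM_T$ over $\C[T]$. In type A one may take for $\xi+\fc$ the slice of \cite{MV}.

Consider a family of lattices and a point $\zeta$ of its base lying over $c=0$, with lattice $L$. The family is \emph{versal} at $\zeta$ if the following holds for every surjection $R'\to R$ of Artin local $B$-algebras. Given an $R$-point centered at $\zeta$, a lattice $L'$ over $R'$, and an isomorphism of $L'\otimes R$ with the lattice at that point, both the point and the isomorphism lift to $R'$. The family is \emph{miniversal} if in addition its tangent space relative to $\fh$ maps bijectively to $\Ext^1(L,L)$. The next lemma is a form of Pinkham's graded deformation theory \cite{P}.

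\begin{lemma}\label{universal}
\begin{enumerate}
\item Let $R$ be a connected graded $B$-algebra, and let $\MM$ be a graded lattice over $R$ with $\MM/R_+\MM=M$. There is a unique pair consisting of a graded $B$-algebra map $\C[T]\to R$ and a graded isomorphism $\MM\simeq\MM_T\otimes R$ that is the identity modulo $R_+$.
\item The family $\MM_T$ is miniversal at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graded $Z_R$-linear identifications $\MM\simeq R\otimes M$ that lift the identity form a torsor under $1+(R_+\otimes\fg)_0$. Each of them gives a tuple $\eta\in\xi+(R_+\otimes\fw)_0$. For $g\in R_k\otimes\fg_{-k}$, the element $1+g$ changes the component of $\eta$ in $R_k\otimes\fw_{-k}$ by $\partial g$ and fixes the lower components. By induction on $k$, exactly one identification has $\eta\in\xi+R_+\otimes\fc$.

(2) The space $\Ext^1(M,M)$ is the space of cocycles in $\fw$ modulo $\partial\fg$. It lies in negative degrees, so it equals the space of cocycles in $\fc$. This is the relative tangent space of $T$.

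Extend $\fc$ to a graded complement $\fc^+$ to $\partial\fg$ in $\fw$. To prove versality we may assume that the kernel $J$ of $R'\to R$ is killed by the maximal ideal. Lift the given basis to $L'$ and correct it by an element of $1+J\otimes\fg$, so that $\eta-\xi$ has coefficients in $\fc^+$. They lie in a finite-dimensional graded space $\fc'$ between $\fc$ and $\fc^+$. The scheme $T'$ defined by $\fc'$ has the same tangent space at $0$ as $T$. So the infinitesimal neighborhoods of $0$ in $T'$ have connected coordinate rings, and the coordinates of degree $\leq0$ vanish on them. Thus $\eta$ is a point of $T$.
\end{proof}

\subsection{Flags}\label{flags}
Let $\MM$ be a lattice over $R$. A \emph{flag} on $\MM$ is a finitely generated $R$-flat $A_R$-module $E$ with an isomorphism $eE\simeq\MM$, such that no fiber of $E$ has a nonzero submodule killed by $e$. In type A this is a filtration $\MM=L_0\supset\dots\supset L_n=0$ with flat quotients and $(z-b_i)L_{i-1}\subset L_i$.

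Consider the complex
\begin{equation}\label{sandwich}
Ae\otimes_Z\MM\xrightarrow{f}\Hom_Z(eA,\MM)\xrightarrow{g}\Hom_Z(\La\otimes_ZeA,\MM),
\end{equation}
where $f(a\otimes w)(a')=a'aw$ and $\ker g=\Hom_\La(eA,\MM)$. For a flag, the natural map $E\to\Hom_Z(eA,\MM)$ is injective on fibers. By the local criterion of flatness, flags are the same as $A_R$-submodules of the middle term that lie between $\im f$ and $\ker g$ and have $R$-flat quotient.

Lemma \ref{basic}(2) has two consequences. The flags on $\MM\oplus\La_R^a$ are the modules $E\oplus(A_Re)^a$, with $E$ a flag on $\MM$. For $c=0$, the flags on $M\otimes R$ are the submodules of $P\otimes R$ whose quotient is flat and killed by $e$.

\begin{lemma}\label{represent}
The functor of flags on $\MM_T$ is represented by a scheme $\wt T=\wt T_d$, projective over $T$, with a compatible $\Gm$-action.
\end{lemma}

\begin{proof}
Apply Lemma \ref{split} to \eqref{sandwich} for $\MM_T$. The cohomology at the vertex is $P/\bar AeP=\Pi\otimes D$, so $U$ has finite rank. A flag $E$ is determined by the subbundle $E/N'$ of $U$. The conditions $\im f\subset E\subset\ker g$ and $AE\subset E$ are closed in the Grassmannian of $U$.
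\end{proof}

\section{Grassmannians of lattices}\label{secgrass}

For each of the three orders we define spaces $\GG$ over $\fh$, each carrying a family of lattices $L$. We call them the \emph{Grassmannians of type $\Delta$}. In every case $\wt\GG$ is the functor of flags on $L$, and $\pi:\wt\GG\to\GG$ is the projection.

\subsection{Type A}
Fix $m$. Let $\GG$ be the projective $\fh$-scheme of submodules $L\subset\La^m$ with flat quotient. Its points are the lattices between $\C[z]^m$ and $g_{0n}^{-1}\C[z]^m$. This is the part of the Beilinson--Drinfeld Grassmannian used in \cite{MV}, and $\wt\GG$ is the convolution Grassmannian.

\subsection{Type D}\label{grassD}
Fix $m$ and $N$. Let $\Omega$ be the $\sH$-module $B[z]^m\simeq B[t]^{2m}$. A point of $\GG$ consists of $b\in\fh$, an effective divisor $\fd$ of degree $N$ on the projective $t$-line, and a vector bundle $\LL$ identified with $\OO^{2m}$ away from $\fd$ and the zeros of $\varpi$. We require that
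$$L=\Gamma(\mathbb A^1,\LL)\subset\C(z)^m$$
be stable under $z$ and $sg_0$. Thus $\GG$ is closed in a Beilinson--Drinfeld Grassmannian of $GL(2m)$, and it is ind-projective over $\fh$. Where $\fd\subset\mathbb A^1$, it is also closed in a Beilinson--Drinfeld Grassmannian of $GL(m)$ on the $z$-line.

A flag has no $\varpi$-torsion, and $A[1/\varpi]=\Mat_n(\sH[1/\varpi])$. So the flags on $L$ are the chains of $\C[z]$-lattices
$$L=L_0\supset\dots\supset L_{n-1},\qquad(z-b_i)L_{i-1}\subset L_i,\qquad sL_{n-1}=L_{n-1},$$
with flat quotients in families. Since $g_0L\subset L_i\subset L$, the map $\pi$ is projective. For $N=0$ and $b=0$ we recover $\wt\Gr{}^{(n)}\to\Gr^{(n)}$.

\subsection{Type E}\label{grassE}
Give $u,t_1,t_2,y$ the weights $(1,1,1,1)$, $(1,1,1,2)$ or $(1,1,2,3)$ for $E_6$, $E_7$ or $E_8$. Use $u$ to homogenize the equation of $\La$ in degree $3$, $4$ or $6$. This gives a flat projective family $X\to\fh$ of Gorenstein surfaces, with $X^\circ=\{u\neq0\}=\Spec\La$. The sheaf $\OO(1)$ is an ample line bundle, and $\omega=\OO(-1)$. The central fiber $X_0$ is
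$$uy^2+yt_1^2=t_2^3,\qquad y^2=ut_2^3+t_2t_1^3,\qquad\text{or}\qquad y^2=t_2^3+ut_1^5 .$$
It is smooth outside the origin $o\in X_0^\circ$. The grading of $\La$ gives a $\Gm$-action on $X$ and on $\OO(1)$ that fixes $u$.

Call a sheaf $F$ of dimension $\leq1$ on a fiber of $X$ \emph{balanced} if $\chi(F)=0$ and $\chi(F')\leq0$ for all $F'\subset F$. These are the semistable sheaves of slope zero. Fix a degree $N$, take $r$ sufficiently large and divisible, and put $m=rN$. Let $\GG$ be the moduli functor of pairs $(F,\varsigma)$, where $F$ is balanced of degree $N$ and
$$\varsigma:\C^m\to H^0(F(r))$$
does not factor through $H^0(F'(r))$ for a proper balanced subsheaf $F'$. Put
$$\LL=\ker\big(H^0(F(r))\otimes\OO(-r)\to F\big),\qquad L=\Gamma(X^\circ,\LL).$$
Since $F$ is pure, $\LL$ has depth two, so $L$ is a lattice.

\begin{lemma}
In type E, $\GG$ is a projective scheme over $\fh$.
\end{lemma}

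\begin{proof}
Let $\QQ$ be the open subscheme of the Quot scheme of $\OO(-r)^m$ that parametrizes balanced quotients $F$ of degree $N$ with $\C^m\simeq H^0(F(r))$. By \cite[Theorem 1.21]{S} it has a good quotient $\mathcal S$ by $GL(m)$, projective over $\fh$. Form the GIT quotient of $\QQ\times\End(\C^m)$, relative to $\mathcal S$, for the determinant character. It is projective over $\mathcal S$, because scalars act trivially on $\QQ$ and with weight one on the second factor.

We apply King's criterion \cite{K}. Consider a one-parameter subgroup with weight spaces $\C^m=\bigoplus W_k$. It has a limit at $(F,\varsigma)$ if and only if each $W_{\geq k}$ equals $H^0(F_k(r))$ for a balanced subsheaf $F_k$, and $\im\varsigma\subset W_{\geq0}$. Semistability means that $\sum k\dim W_k\geq0$ for all such subgroups. This is exactly the condition defining $\GG$, and it implies stability. An automorphism of such a pair is trivial, since its fixed subsheaf is balanced and contains the image of $\varsigma$. So the action on the semistable locus is free, and the quotient represents $\GG$.
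\end{proof}

Note that $\QQ$ is the open subscheme of $\GG$ where $\varsigma$ is bijective.

\begin{lemma}\label{vanish}
Let $F$ and $F'$ be balanced sheaves on $X_0$ with $H^1(F'(r))=0$. Let $\LL$ be the kernel of a surjection $\OO(-r)^m\to F$. Then $H^1(\LL^\vee\otimes F')=0$.
\end{lemma}

\begin{proof}
Put $G=\sExt^1(F,\OO)$. There is an exact sequence of sheaves of dimension $\leq1$,
$$F'(r)^m\to\LL^\vee\otimes F'\to G\otimes F'\to0.$$
So it suffices to treat $G\otimes F'$. By Serre duality,
$$H^1(G\otimes F')^*=H^0\big(\sExt^1(G\otimes F',\omega)\big)=\Hom\big(F',\sExt^1(G,\omega)\big).$$
As $F$ is Cohen--Macaulay, $\sExt^1(G,\omega)=F(-1)$. A quotient of $F'$ has $\chi\geq0$, while a nonzero subsheaf of $F(-1)$ has $\chi<0$. So this group vanishes.
\end{proof}

\begin{proposition}\label{versal}
In all three types the family $L$ is versal at every point of $\GG$ over $c=0$. In type A, and on $\QQ$ in type E, the lifts can be chosen $\Gm$-equivariant when the data are.
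\end{proposition}

\begin{proof}
Let $R'\to R$ have kernel $J$ killed by the maximal ideal, and let $L'$ lift the lattice $L_R$ at a given $R$-point.

\emph{Type A.} The inclusion $L_R\to\La_R^m$ lifts to $L'$, because $\Ext^1(L,\bar\La)=0$. The lift is injective with flat cokernel.

\emph{Type D.} Let $\theta\in\C[t]$ be $t$ times the equation of the finite part of $\fd$ at the closed point. An $R$-point consists of a deformation of $\fd$, a lattice in $\Omega_R[1/\theta]$, and, if $\infty\in\fd$, a point of the affine Grassmannian at $\infty$. The first and last of these lift freely. By \eqref{matrix}, an isomorphism $L_R[1/\theta]\simeq\Omega_R[1/\theta]$ amounts to a basis of $e_+L_R[1/\theta]$. This lifts to a basis of the projective module $e_+L'[1/\theta]$.

\emph{Type E.} The map $\varsigma$ lifts freely, so we may work on $\QQ$. Cover $X_0$ by $X_0^\circ$ and by affine open sets not containing $o$. On the latter $\LL$ is locally free, so the subsheaf $\LL_R\subset\OO(-r)^m$ lifts. On $X_0^\circ$ the inclusion lifts to $L'$, because $\Ext^1(L,\bar\La)=0$.

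The overlaps miss $o$, so on them $\sHom(\LL,F)=\LL^\vee\otimes F$. Thus the local lifts differ by a \v Cech cocycle with values in $\LL^\vee\otimes F\otimes J$. By Lemma \ref{vanish} they glue after correction by sections of this sheaf. On $X_0^\circ$ such a section comes from $\Hom(L,\bar\La^m)\otimes J$, so it changes only the embedding of $L'$.

In types A and E each step solves a linear equation in graded vector spaces. For equivariant data we take the solution of degree zero.
\end{proof}

\section{Main Results}\label{secmain}

\subsection{Terminology}
Let $\zeta\in\GG$ lie over $c=0$. We say that $\pi$ is \emph{modelled on $T_d$ at $\zeta$} if there is a formally smooth $\fh$-morphism
$$\rho:\widehat\GG_\zeta\to\widehat T_d$$
between the formal neighborhoods of $\zeta$ and $0$, such that the restriction of $\pi$ to $\widehat\GG_\zeta$ is the pullback of $\wt T_d\to T_d$. An immersion $\psi:T_d\to\GG$ is a \emph{transverse slice} if this holds at $\psi(0)$ with $\rho\psi$ an automorphism. We use the same words for the fibers over $c=0$.

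\begin{theorem}\label{main}
Let $\Delta$ be of type A, D or E. For every $d$ there are a Grassmannian $\GG$ of type $\Delta$ and a commutative diagram over $\fh$
$$
\begin{CD}
\bigsqcup_v\fM(v,d)@>{\wt\phi}>{\simeq}>\wt T_d@>{\wt\psi}>{\subset}>\wt\GG\\
@V{\bp}VV @VVV @VV{\pi}V\\
\bigsqcup_v\fM_0(v,d)@>{\phi}>>T_d@>{\psi}>{\subset}>\GG
\end{CD}
$$
with the following properties.
\begin{enumerate}
\item The map $\wt\phi$ is an isomorphism, and $\phi$ is a closed immersion on each $\fM_0(v,d)$.
\item The map $\psi$ is an immersion and a transverse slice, and the right square is Cartesian.
\end{enumerate}
Conversely, let $\GG$ be any Grassmannian of type $\Delta$.
\begin{enumerate}
\setcounter{enumi}{2}
\item The map $\pi$ is projective on each connected component of $\wt\GG$. At every point over $c=0$ it is modelled on $T_d$, where $d$ is the type of the lattice at that point.
\end{enumerate}
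\end{theorem}

\subsection{Remarks and Corollaries}

\subsubsection{Compactifications}
For every $c$, the fibers of $\fM(v,d)$, $\fM_1(v,d)$ and $\fM_0(v,d)$ have projective closures in $\wt\GG$ and $\GG$, and $\bp$ extends to these closures. In type A, parts (1) and (2) give the diagram of the main theorem of \cite{MV}.

\subsubsection{Smoothness in type E}
Each connected component of $\wt\GG$ is smooth and projective over $\fh$. Indeed, its nonsmooth locus is $\Gm$-stable and proper over $\fh$, and by (3) it misses the fiber over $0$.

\subsubsection{Fibers}\label{fibers}
By (1) and (3), the fiber of $\pi$ over a point of type $d$ with $c=0$ is $\bigsqcup_v\fL(v,d)$. So the top homology of its components realizes $W_d$.

\subsubsection{The dimension of the order}
The definitions of \ref{deforder} make sense for any connected graph $\Delta$ without loops. The next statement shows that, within this class of algebras, Theorem \ref{main} cannot be extended to other graphs and the surface in type E cannot be replaced by a curve. It does not exclude constructions of a different kind.

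\begin{proposition}\label{optimal}
A $\Delta$-order exists only if $\Delta$ is a Dynkin diagram. The least dimension of a complete $\Delta$-order is $0$ in type A, $1$ in type $D_n$ with $n\geq4$, and $2$ in type E.
\end{proposition}

\section{Proof of the Main Lemma}\label{seclemma}

Part (1) of Theorem \ref{main} holds for all $\Delta$-orders, complete or not.

\begin{mainlemma}\label{mainlemma}
For every $\Delta$-order there are closed immersions $\phi:\fM_0(v,d)\to T_d$ and an isomorphism $\wt\phi:\bigsqcup_v\fM(v,d)\to\wt T_d$ covering them.
\end{mainlemma}

\subsection{The monad}\label{monad}
Let $R=\C[Y(v,d)]$. Put
$$K^{-1}=K^1=\bigoplus_{i\in I}A_Re_i\otimes V_i,\qquad
K^0=\bigoplus_{h\in H}A_Re_{h''}\otimes V_{h'}\ \oplus\ \bigoplus_{i\in I}A_Re_i\otimes D_i,$$
with the generators of $K^j$ in degree $-j$. A subscript $h$ indicates a summand of $K^0$. Define $K^{-1}\xrightarrow{\alpha}K^0\xrightarrow{\beta}K^1$ by
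\begin{align*}
\alpha(a\otimes w)&=\sum_{h''=i}\varepsilon(h)\big[(aa_h\otimes w)_{\bar h}+(a\otimes x_{\bar h}w)_h\big]-a\otimes qw&&(w\in V_i),\\
\beta\big((a\otimes w)_h\big)&=aa_h\otimes w-a\otimes x_hw&&(w\in V_{h'}),\\
\beta(a\otimes w)&=a\otimes pw&&(w\in D).
\end{align*}
Equations \eqref{moment} and \eqref{relation} give $\beta\alpha=0$.

Modulo $R_+$, the complex $K$ is the sum of $P$ and of the resolutions \eqref{left} of the modules $S_i\otimes V_i$. So $eK$ modulo $R_+$ has the single cohomology module $M$, which is free over $\bar Z$. By Lemma \ref{split}, $eK$ splits as a complex of $Z_R$-modules. Hence $\MM=H^0(eK)$ is a graded lattice over $R$, and its formation commutes with base change.

Lemma \ref{universal}(1) gives a map $Y(v,d)\to T$ and an isomorphism of $\MM$ with the pullback of $\MM_T$. The group $G(V)$ acts trivially on $M$, so by uniqueness both are $G(V)$-invariant. This defines $\phi$.

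\subsection{The map $\wt\phi$}
The map $\beta$ is surjective over $Y^s(v,d)$. Indeed, at a closed point the kernel of the natural map $V\to\coker\beta$ contains $p(D)$ and is stable under the $x_h$, so it is all of $V$.

Extend the projection $\ker(e\beta)\to\MM$ to a graded $Z_R$-linear map $eK^0\to\MM$. By adjunction it gives an $A_R$-linear map from $K^0$ to $N=\Hom_Z(eA,\MM)$. The complex
$$0\to K^{-1}\to K^0\to K^1\oplus N$$
is exact modulo $R_+$, because $P$ embeds in $\Hom_{\bar Z}(e\bar A,M)$. By Lemma \ref{split} it is exact, and its last map has $R$-free cokernel. Over $Y^s(v,d)$ this says that $E=H^0(K)$ embeds in $N$ with flat quotient. So $E$ is a $G(V)$-invariant flag on $\MM$. It defines a $\Gm$-equivariant map $\wt\phi$ covering $\phi$.

\subsection{The central fiber}\label{central}
Let $R'=R/(c,q)$. Then $V\otimes R'$ is a module over $\Pi$, and hence over $A$. The projection $K^0\to P\otimes R'$ and the action $K^1\to V\otimes R'$ define a map of complexes
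$$K\otimes_RR'\longrightarrow\big[P\otimes R'\xrightarrow{\,p\,}V\otimes R'\big].$$
It is a quasi-isomorphism modulo $R'_+$, hence a quasi-isomorphism. So $\MM\otimes R'=M\otimes R'$. By uniqueness in Lemma \ref{universal}(1), $\phi$ is constant on $\Spec R'$ and this identification is the one used in \ref{monad}. On the stable locus, $E$ is the kernel of $P\to V$.

By \ref{nakajima} and \ref{flags}, both $\bigsqcup_v\fL(v,d)$ and the fiber $\wt T_0$ of $\wt T$ over $0$ represent the quotients of $\Pi\otimes D$. So $\wt\phi$ identifies these two schemes.

\subsection{Tangent spaces}\label{tangent}
Fix a closed point $y\in\fL(v,d)$, and let $K$ and $E=\ker(P\to V)$ now denote the fibers at $y$. Tangent spaces are taken relative to $\fh$. We show that $d\wt\phi$ is bijective at $y$.

The sequence $0\to K^{-1}\to\ker\beta\to E\to0$ is a projective resolution, and $\ker\beta$ is a summand of $K^0$. The part of $K$ not involving $D$ is a projective resolution of $V$. So for every $\bar A$-module $N$
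$$\Ext^1(E,N)=\coker\big(\Hom(K^0,N)\xrightarrow{\alpha^*}\Hom_I(V,N)\big)=\Ext^2(V,N).$$
The inclusion $D\subset P$ induces an isomorphism
$$\Hom_I(V,D)\simeq\Ext^2(V,P)=\Ext^1(E,P).$$
Indeed, the first two terms are exact functors of the $\Pi$-module $V$, and they agree on the $S_i$ by \eqref{right}.

For $N=V$, the map $\alpha^*$ is the linearization of \eqref{moment} in $x$. The map $\Ext^1(E,P)\to\Ext^1(E,V)$ sends $\dot q$ to the class of $p\dot q$. Let $\Theta$ be its kernel. Then $(\dot x,\dot p,\dot q)\mapsto\dot q$ gives an exact sequence
\begin{equation}\label{seq1}
0\to T_y\fL\to T_y\fM\to\Theta\to0 .
\end{equation}

Multiplication by $e$ gives an injection $\Ext^1(E,P)\to\Ext^1(M,M)=T_0T$. Indeed, if $E'$ is an extension of $E$ by $P$, then a retraction $eE'\to M$ induces a retraction $E'\to\Hom_{\bar\La}(e\bar A,M)=P$. A tangent vector to $\wt T$ at $E$ gives a self-extension of $E$. Its pushout along $E\subset P$ lies in $\Theta$, and multiplying this pushout by $e$ gives the image of the vector in $T_0T$. So we have an exact sequence
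\begin{equation}\label{seq2}
0\to T_E\wt T_0\to T_E\wt T\to\Theta .
\end{equation}

It remains to compare the two maps to $\Theta$. A vector $(\dot x,\dot p,\dot q)$ gives a complex $(\alpha+\epsilon\dot\alpha,\beta+\epsilon\dot\beta)$ over the dual numbers. Choose an $\bar A$-linear map $\iota:\ker\beta\to K^0$ such that $1+\epsilon\iota$ takes values in $\ker(\beta+\epsilon\dot\beta)$. Up to sign, the self-extension of $E$ is represented by
$$\dot\alpha-\iota\alpha:K^{-1}\to\ker\beta\to E.$$
Its composite with $E\subset P$ is $-\dot q$ plus a map that factors through $\alpha$. So the two maps to $\Theta$ agree up to sign. By \ref{central}, \eqref{seq1} and \eqref{seq2}, $d\wt\phi$ is bijective. We have also shown that $(\dot x,\dot p,\dot q)$ has nonzero image in $T_0T$ whenever $\dot q\neq0$.

\subsection{The map $\wt\phi$ is an isomorphism}
Write $\fM$ and $\fL$ for the disjoint unions over $v$. As $\fM$ is smooth over $\fh$, \ref{tangent} shows that $\wt\phi$ induces isomorphisms of complete local rings along $\fL$. The \'etale locus is open and $\Gm$-stable, and every point has a limit in $\fL$. So $\wt\phi$ is \'etale.

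The complement of the diagonal in $\fM\times_{\wt T}\fM$ is therefore a closed $\Gm$-stable subset of $\fM\times\fM$. It misses $\fL\times\fL$ by \ref{central}, so it is empty. Thus $\wt\phi$ is an open immersion. The complement of its image is $\Gm$-stable, proper over $T$, and misses $\wt T_0$. So it is empty as well.

\subsection{The map $\phi$ is a closed immersion}
By the graded Nakayama lemma, it suffices to show that $d\phi$ is injective on the tangent space of $\fM^0_0(v,d)$ at the vertex. By \ref{invariants}, a tangent vector is determined by its values on the functions $qx_\gamma p$. By \eqref{moment}, these values form an element
$$\kappa\in\Hom_I(\Pi\otimes D,D).$$
Suppose that $d\phi(\kappa)=0$.

Put $D'=D\oplus D$, $V''=\Pi\otimes D$ and $V'=V\oplus V''$, and let $\phi'$ be the map for $(V',D')$. For $c=0$, extension by zero embeds $Y(v,d)$ and $Y(v'',2d)$ into $Y(v',2d)$. The first embedding adds the constant summand $M$ to $\MM$, and the second does not change $\MM$. Hence $\ker d\phi'$ contains
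$$\begin{pmatrix}\kappa&0\\0&0\end{pmatrix}\in\Mat_2(\C)\otimes\Hom_I(\Pi\otimes D,D).$$
The monad is equivariant for the action of $GL(2)$ on $D'$, so $\ker d\phi'$ is a $GL(2)$-submodule. It therefore contains $\left(\begin{smallmatrix}0&0\\\kappa&0\end{smallmatrix}\right)$.

Consider the point of $\fL(v'',2d)$ given by the module $\Pi\otimes D$, where $p$ is the inclusion on the first copy of $D$ and zero on the second. Let $\dot q$ be $\kappa$, with values in the second copy. Since $p\dot q=0$, the triple $(0,0,\dot q)$ is a tangent vector at this point. Its image in the tangent space of $\fM_0^0(v',2d)$ is $\left(\begin{smallmatrix}0&0\\\kappa&0\end{smallmatrix}\right)$. By the last sentence of \ref{tangent}, $\kappa=0$. The Main Lemma is proved. \qed

\section{Proof of the Main Theorem}\label{secproof}

\subsection{Local structure}\label{local}
Let $\zeta\in\GG$ lie over $c=0$, and let its lattice $L$ have type $d$. Deformations of a lattice have tangent space $\Ext^1$ and obstructions in $\Ext^2$. For our three orders, lattices over $\bar\La$ are projective away from the origin, so completion changes neither group. Adding a free summand is bijective on $\Ext^1$, by Lemma \ref{basic}(3), and injective on $\Ext^2$. Hence, by Lemma \ref{universal} and Proposition \ref{versal}, $\widehat T_d$ carries a miniversal deformation of $\widehat L$ and $\widehat\GG_\zeta$ carries a versal one.

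Write $\widehat\GG_\zeta$ as an increasing union of Artin schemes. Lifting step by step, we obtain $\rho:\widehat\GG_\zeta\to\widehat T_d$ together with an isomorphism of the completed families. The map $\rho$ is surjective on relative tangent spaces.

Consider a lifting problem for $\rho$ along a small extension. By versality of $\GG$ there is a lift that carries the required lattice. Its image under $\rho$ differs from the required point by a tangent vector, and we can correct the lift to remove it. So $\rho$ is formally smooth.

When $c$ is nilpotent, the cohomology of \eqref{sandwich} is supported at the origin, since it is a module over $A/AeA$. So flags depend only on the completed lattice. By \ref{flags} they are unaffected by free summands. Thus $\pi$ is modelled on $T_d$ at $\zeta$.

\subsection{A reduction}\label{reduction}
To prove (2), it suffices to find a Grassmannian $\GG$ and a $\Gm$-equivariant morphism $\psi:T\to\GG$ over $\fh$ such that $\psi^*L$ is the sum of $\MM_T$ and a free $\La$-module.

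Indeed, the right square is then Cartesian by \ref{flags}. The map $\rho\psi$ is bijective on the relative tangent space, so it is an automorphism of $\widehat T$. In particular $d\psi$ is injective at $0$. The actions below are linear in a projective embedding over $\fh$ of a finite type piece of $\GG$ containing $\psi(T)$. So $\psi(0)$ has a $\Gm$-stable affine neighborhood in this piece, and this neighborhood contains $\psi(T)$. By the graded Nakayama lemma, $\psi$ is a closed immersion into it.

From now on $R=\C[T]$.

\subsection{The immersion in type A}
Embed $M$ into a graded free $\bar\La$-module. By Proposition \ref{versal} the embedding lifts homogeneously over each $R/R_{>k}$. The process stops for degree reasons, and gives $\psi$.

\subsection{The immersion in type D}
The modules $M_0,\dots,M_{n-2}$ have rank $2$ over $\C[z]$, and $M_\pm$ have rank $1$. Put $m=r(d)$. Choose a homogeneous basis of $e_+M[1/t]$ over $\C[t^{\pm1}]$, and lift it to homogeneous elements of $e_+\MM_T[1/\varpi]$. Multiply them by a large power of $\varpi$. By \eqref{matrix} they define a $\La_R$-linear map $\Omega_R\to\MM_T$, which is graded for suitable degrees of the generators of $\Omega$.

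The determinant of this map over $R[t]$ is homogeneous and nonzero modulo $R_+$. Up to a scalar it is therefore a monic polynomial in $t$. Let $\fd$ be its divisor and $N$ its degree. Then $\MM_T$ is identified with $\Omega_R$ away from $\fd$. Extending by the trivial bundle at infinity gives $\psi$. It is equivariant for the action on $\GG$ defined by the grading of $\Omega$.

\subsection{Equivariant sheaves in type E}
Call a graded lattice over $\bar\La$ \emph{realizable} if, up to graded free summands, it is the first syzygy of $\Gamma(X_0^\circ,F)$ for a $\Gm$-equivariant balanced sheaf $F$ on $X_0$. By Schanuel's lemma the choice of presentation does not matter.

\begin{lemma}\label{realize}
Every graded lattice over $\bar\La$ is realizable.
\end{lemma}

\begin{proof}
We first show that a graded extension of realizable lattices is realizable. Since $\Ext^1$ between a lattice and a free module vanishes in both directions, we may assume that the two lattices are $L'$ and $L''$, obtained from equivariant sequences
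$$0\to\LL'\to\OO(-r)^{m'}\to F'\to0,\qquad0\to\LL''\to\OO(-r)^{m''}\to F''\to0$$
with $r$ large. There is an exact sequence
$$\LL''^\vee\otimes F'\to\sHom(\LL'',F')\to\sExt^1(\LL'',\LL')\to0,$$
whose last term is supported at $o$. By Lemma \ref{vanish}, a class of degree zero in $\Ext^1(L'',L')$ lifts to an equivariant map $\LL''\to F'$. Pushing out along this map gives an equivariant extension $F$ of $F''$ by $F'$, which is balanced. The kernel of $\OO(-r)^{m'+m''}\to F$ is an extension of $\LL''$ by $\LL'$ with the given class, up to sign.

Next, let $G$ be a graded torsion-free module of rank one on an integral $\Gm$-stable curve in $X_0^\circ$. Extend it to an equivariant torsion-free sheaf on the closure of the curve, and twist by $\OO(k)$ so that $\chi\geq0$. The points of the curve at infinity are fixed. Passing repeatedly to equivariant subsheaves of colength one at such a point, we reach $\chi=0$. The resulting sheaf is balanced, since each of its nonzero subsheaves has finite colength. So the syzygy of $G$ is realizable.

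Finally, a graded lattice $L$ is reflexive, so it embeds into a graded free module of the same rank. The cokernel has dimension $\leq1$ and no submodule of finite length. It therefore has a finite graded filtration whose quotients are modules $G$ as above. By the horseshoe lemma, $L$ is an iterated extension of their syzygies, up to free summands.
\end{proof}

\subsection{The immersion in type E}\label{immE}
Realize $M$ by a sheaf $F$, and choose a homogeneous basis of $H^0(F(r))$. This defines a $\Gm$-action on $\QQ$ and a fixed point whose lattice is the sum of $M$ and a graded free module. By Proposition \ref{versal} there are compatible equivariant maps $\Spec R/R_{>k}\to\QQ$ under which $L$ pulls back to the sum of $\MM_T$ and a free module.

These maps land in a $\Gm$-stable affine neighborhood of the fixed point. They send a function of degree $j$ to an element of $R_j$ that is independent of $k\geq j$. So they come from an equivariant morphism $\psi:T\to\QQ\subset\GG$. The isomorphisms of lattices stabilize in each degree in the same way. This proves (2).

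\subsection{Projectivity of $\pi$}
Only type E remains. For $i\in I$, apply \ref{immE} to $M_i$ and restrict to the section $\fh\to T$ that classifies $eAe_i$. We obtain an equivariant sheaf $\LL_i$ on $X$ whose restriction to $X^\circ$ is the sum of $eAe_i$ and a free module. It is locally free along $u=0$: this holds over $c=0$, and the locus in $\{u=0\}$ where it fails is $\Gm$-stable and proper over $\fh$.

Let $\cA$ be the opposite of the sheaf of endomorphisms of $\OO\oplus\bigoplus\LL_i$, and let $e$ be the projector onto $\OO$. By Lemma \ref{basic}(2), $\cA$ is Morita equivalent to $A$ over $X^\circ$, compatibly with $e$. Near $u=0$ we have $\cA e\cA=\cA$.

By the same lemma, a flag on $L\subset\La^m$ is a submodule $E\subset(Ae)^m$ with $eE=L$ and flat quotient. Passing to quotients, flags correspond to the flat quotient $\cA$-modules $\wt F$ of $\cA e\otimes F$ with $e\wt F=F$. So $\wt\GG$ is a closed subscheme of a relative Quot scheme over $\GG$, and its connected components are projective. Theorem \ref{main} is proved. \qed

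\subsection{Proof of Proposition \ref{optimal}}
Let $\chi_i(\tau)$ be the Hilbert series of $e_i\bar Ae$. It converges for $0<\tau<1$. Put $\chi=(\chi_i)_{i\in I}$, let $\mathsf A$ be the adjacency matrix of $\Delta$, and let $\mathsf n_i$ be the number of edges between $i$ and $0$. By \eqref{right},
\begin{equation}\label{hilbert}
C(\tau)\chi=\tau\chi_0\,\mathsf n,\qquad C(\tau)=1+\tau^2-\tau\mathsf A .
\end{equation}
Pair this equation with a positive eigenvector of $\mathsf A$, divide by $\chi_0$, and let $\tau\to1$. The ratios $\chi_i/\chi_0$ tend to ratios of ranks over $\bar Z$, and $\mathsf n\neq0$. So the eigenvalue is less than $2$, and $\Delta$ is a Dynkin diagram.

Suppose now that $A$ is complete and $\delta\leq1$. Then $\bar\La_+$ is a lattice. The module $\Hom_{\bar\La}(e\bar A,\bar\La_+)$ is a proper submodule of $\bar Ae$ containing $\bar A_+e$, so it equals $\bar A_+e$. By completeness and Lemma \ref{basic}(2) it is projective.

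Choose an edge $h:0\to i$. The element $a_h$ is nonzero by \eqref{right}. So $\bar A_+e$ has a summand $\bar Ae_i$ generated in degree $1$. By \eqref{left} the Hilbert series of the $e\bar Ae_j$ also satisfy \eqref{hilbert}, so they equal the $\chi_j$. The matrix $C(\tau)^{-1}$ has positive entries, and we get
$$\chi_0\geq1+\tau\chi_i\geq1+\tau^2\big(C(\tau)^{-1}\big)_{ii}\,\chi_0 .$$
Hence $(C^{-1})_{ii}\leq1$. The inequality is strict if $\delta=0$, since $\chi_0$ is then bounded. The diagonal entries of $C^{-1}$ are at least $1$ in type $D_n$, $n\geq4$, and at least $4/3$ in type E. The orders of Section \ref{secorders} attain the resulting bounds. \qed

\section{Application: orbits of $GL(m,\C((z^2)))$ on the affine Grassmannian}\label{secapp}

In this section $\Delta=D_n$ and $c=0$. We prove Theorem \ref{introthm}.

\subsection{Orbits and weights}
A point of $\Gr^{(n)}$ is a lattice in $\C((z))^m$ over the completion of $\bar\La$. By \eqref{matrix}, the group of $\bar\La$-linear automorphisms of $\C((z))^m$ over $\C((t))$ is $GL(m,\C((t)))$, and every lattice of rank $m$ over $\C[[z]]$ embeds in $\C((z))^m$. So the orbits are the isomorphism classes $\widehat M_d\oplus\widehat M_0^{\,a}$ with $r(d)+2a=m$.

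The weight \eqref{weight} is locally constant in families and additive on exact sequences of chains. From the columns written in \ref{orderD}, it equals the $i$-th fundamental weight on $\bar Ae_i$ and zero on $\bar Ae$. The monad now shows that every flag coming from $\fM^0(v,d)$ has weight $d-Cv$.

By \ref{fibers}, the fiber of $\pi_\nu$ over a point of $\OO_d$ is $\fL(v,d)$, where $\nu=d-Cv$. In particular, its irreducible components give a basis of the weight space $W_d(\nu)$ of $\mathfrak{so}(2n)$. If $\mu$ is the dominant conjugate of $\nu$, the image of $\pi_\nu$ is $\bigcup_{d\geq\mu}\OO_d$. This set is closed, because $\pi_\nu$ is projective.

\subsection{Closures}
Let $d\geq\mu$, with $\mu=d-Cv$ dominant. By \ref{nakajima}, some point $\eta\in T_d^0$ has exactly one flag of weight $\mu$. Its type $d'$ satisfies $d'\geq\mu$ and $(d',d')=(\mu,\mu)$, so $d'=\mu$.

The $\Gm$-orbit of $\eta$ extends to a map $\mathbb A^1\to T^0_d$. It gives a family of lattices of type $d$ at the origin and of type $\mu$ elsewhere. Add free summands to reach rank $m$. Vector bundles on $\mathbb A^1\times\Spec\C[t^{\pm1}]$ are trivial, by Seshadri's theorem \cite{Se}. So by \eqref{matrix} the family comes from a map $\mathbb A^1\to\Gr^{(n)}$, and $\OO_d\subset\overline\OO_\mu$. This proves part (1).

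\subsection{The slice}
Put $R=\C[T^0_d]$, and let $\MM$ be the tautological lattice over $R$. By \eqref{matrix}, $Q=e_+\MM[1/t]$ is a projective $R[t^{\pm1}]$-module of rank $r(d)$, and $Q\oplus Q\simeq\MM[1/t]$ is free.

We use a theorem of Weibel \cite{W}: for a commutative nonnegatively graded $\mathbb Q$-algebra $S$, the kernel of $K_0(S)\to K_0(S_0)$ is a $\mathbb Q$-vector space. Apply it to $S=R[t^{\pm1}]$, with $t$ placed in degree zero. The class $[Q]-r(d)$ lies in this kernel and is killed by $2$, so it vanishes. Thus $Q$ is stably free. For large $a$, the family $\MM\oplus\La_R^a$ therefore comes from a morphism $\psi_1$ from $T^0_d$ to the space $\Gr^{(n)}$ for $GL(r(d)+2a)$.

To obtain an immersion we add one more free summand. Embed $T^0_d$ into some $\mathbb A^k$, and identify $\mathbb A^k$ with the group of matrices
$$\begin{pmatrix}1&\sum_{j=1}^ku_jt^{-l-j}\\0&1\end{pmatrix}.$$
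Fix a lattice in $\C((z))^2$ isomorphic to $\widehat M_0$. For large $l$ its stabilizer in this group is trivial, so the orbit map is an immersion. Let $\psi_2$ be its restriction to $T^0_d$.

The direct sum $\psi=\psi_1\oplus\psi_2$ is an immersion, and $\psi^*L\simeq\MM\oplus\La_R^{a+1}$. Let $\Sigma$ be its image. As in \ref{reduction}, $\Sigma$ is a transverse slice and $\pi^{-1}(\Sigma)=\wt T^0_d$. The tangent space of $\Sigma$ is complementary to that of $\OO_d$, since the latter is the kernel of the map to $\Ext^1(L,L)$.

By the Main Lemma and the computation of weights, $\pi_\nu^{-1}(\Sigma)\simeq\fM^0(v,d)$. Its image in $\Sigma$ is $\Sigma\cap\overline\OO_\mu$. Since $\phi$ is a closed immersion, this variety is isomorphic to $\fM^0_1(v,d)$. This proves part (2). \qed

\end{document}
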